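# On pseudo-maximum likelihood estimation for LARCH-processes: a proof with second moments

Claude

*Autonomous unpublished manuscript*

Beran and Schützner [*Bernoulli* **15** (2009) 1057–1081] obtained consistency and asymptotic normality of a modified pseudo-maximum likelihood estimator for long-memory LARCH processes. Their arguments need third and fifth moments of the process. We give a short proof that needs only second moments of the process and, for the central limit theorem, a fourth moment of the innovations. It rests on a summation by parts and on a Taylor expansion in one real variable. Their additional assertion about the mean absolute error at the critical bandwidth is shown to be false as stated. If the innovations have a fourth moment, the asserted rate is the exact rate in probability.

## 1. Introduction

Linear ARCH (LARCH) processes go back to Robinson (1991). Their long-memory and leverage properties were worked out by Giraitis *et al.* (2000, 2004). The defining equations are

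$$X_t=\varepsilon_t\sigma_t,\qquad \sigma_t=a+\sum_{j=1}^\infty b_jX_{t-j},\qquad t\in\mathbb Z,\tag{1}$$

where

(A1) the $\varepsilon_t$ are i.i.d. with a continuous distribution, mean 0 and variance 1;

(A2) $a\ne0$ and $\sum_j b_j^2<1$.

Since $\sigma_t$ is not bounded away from zero, the Gaussian pseudo-likelihood estimator can be inconsistent (Francq and Zakoïan (2010)). Beran and Schützner (2009), cited below as BS, add a constant $\epsilon>0$ to the squares in the likelihood and treat the non-summable weights $b_j=cj^{d-1}$. Their main result, Theorem 4, concerns the computable estimator built from the last $\lfloor n^\beta\rfloor$ terms of the likelihood. It asserts:

(a) consistency for $0<\beta<1$, under a third-moment condition;

(b) asymptotic normality with rate $n^{\beta/2}$ for $0<\beta<1-2d$, under a fifth-moment condition;

(c) mean absolute error asymptotic to a multiple of $n^{-(1/2-d)}$ for $\beta=1-2d$, under the third-moment condition.

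Each moment condition asks that the corresponding absolute moment of $\varepsilon_t$ be finite and that the weights be small enough.

The proof in BS uses combinatorial moment bounds for Volterra series, a Sobolev embedding, and uniform laws of large numbers for the likelihood, its gradient and its Hessian. The closest later work is by Grublytė, Surgailis and Škarnulis (2017). For a related quadratic ARCH model, they replace the Volterra series by Rosenthal's inequality, but retain the three uniform laws and the third and fifth moments. Truquet (2014) studies smoothed likelihoods for LARCH models of finite order. Bardet (2021) studies a different estimator, whose limit law is derived under a fourth moment of the process.

Here we prove (a) with no moment condition beyond (A1) and (A2), and (b) with $E\varepsilon_t^4<\infty$ alone. The same proof gives Theorems 1–3 of BS. Two observations make this possible. First, summation by parts turns the series for $\sigma_t$ into an absolutely convergent one, so that a single square-integrable variable dominates all the derivatives we need. Second, each likelihood term grows at most quadratically in the error made in $\sigma_t$, with coefficient proportional to $1+\varepsilon_t^2$. Expanding the likelihood itself in this error, rather than the score in the parameter, therefore involves only second moments.

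Assertion (c) is false under its stated hypotheses, and we give a counterexample. When $E\varepsilon_t^4<\infty$, we prove that $n^{-(1/2-d)}$ is the exact order of the error in probability. We do not prove an upper bound for the mean error in that case.

Section 2 constructs the process and the dominating variable. Section 3 contains the limit theorems and the counterexample, and Section 4 has some closing comments. Two elementary lemmas are proved in the Appendix.

## 2. Ergodicity and differentiability

Throughout, $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and $\|\cdot\|_2$ is the norm of $L^2(P)$. The letter $K$ denotes non-random constants that do not depend on $t$, $n$ or the running parameter $\theta$.

### 2.1. Ergodicity

The following fact is well known (Giraitis *et al.* (2000); BS, Proposition 1).

**Proposition 1.** *Under* (A1) *and* (A2), *equation* (1) *has a unique square-integrable solution of the form $\sigma_t=f(\varepsilon_{t-1},\varepsilon_{t-2},\ldots)$. It is stationary and ergodic.*

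**Proof.** On the Hilbert space of square-integrable sequences $(s_t)$ of this form, consider the map $(s_t)\mapsto(a+\sum_jb_j\varepsilon_{t-j}s_{t-j})$. The summands are orthogonal, so the map is a contraction with constant $(\sum_j b_j^2)^{1/2}$. Its fixed point is the solution. Any fixed measurable function of $(\varepsilon_t,\varepsilon_{t-1},\ldots)$ defines a stationary ergodic sequence. $\square$

The $X_t$ are martingale differences with variance $\tau^2\ge a^2>0$. Hence, for square-summable $(v_j)$,

$$E\Big(v_0+\sum_{j\ge1}v_jX_{t-j}\Big)^2=v_0^2+\tau^2\sum_{j\ge1}v_j^2.\tag{2}$$

### 2.2. Differentiability

We use the parametrization of BS.

(B) For $\theta=(d,c,a)^T$, let $b_j(\theta)=cj^{d-1}$. The compact parameter set $\Theta$ is given by
$$0\le d\le d_u,\qquad 0\le c\le C\Big(\sum_j j^{2d-2}\Big)^{-1/2},\qquad a_d\le a\le a_u,$$
where $d_u<\frac12$, $0<C<1$ and $0<a_d<a_u<\infty$. The true value $\theta_0=(d_0,c_0,a_0)^T$ is an interior point.

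Condition (B) implies (A2). Define

$$\sigma_t(\theta)=a+\sum_{j=1}^\infty b_j(\theta)X_{t-j},\qquad \bar\sigma_t(\theta)=a+\sum_{j=1}^{t-1}b_j(\theta)X_{t-j}\quad(t\ge1),$$

so that $\sigma_t=\sigma_t(\theta_0)$. We regard both as functions on the box $[0,d_u]\times[0,1]\times[a_d,a_u]$, which is convex and contains $\Theta$. Fix $\delta\in(d_u,\frac12)$ and put

$$S_{t,k}=\sum_{j=1}^kX_{t-j},\qquad Z_t=1+\sum_{k\ge1}k^{\delta-2}|S_{t,k}|,\qquad T_t=\sum_{k\ge t}k^{\delta-2}|S_{t,k}-S_{t,t-1}|.$$

These variables are $\mathcal F_{t-1}$-measurable, and $(Z_t)$ is stationary. By (2), $\|S_{t,k}\|_2=\tau k^{1/2}$ and $\|S_{t,k}-S_{t,t-1}\|_2\le\tau k^{1/2}$ for $k\ge t$. The triangle inequality gives

$$\|Z_t\|_2\le K,\qquad \|T_t\|_2\le Kt^{\delta-1/2}\to0.\tag{3}$$

**Proposition 2.** *Under* (A1) *and* (B), *$\sigma_t(\cdot)$ has a three times continuously differentiable version. For every partial derivative $\partial$ of order $0,1,2$ or $3$,*

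$$\sup_\theta|\partial\sigma_t(\theta)|\le KZ_t,\qquad \sup_\theta|\partial\sigma_t(\theta)-\partial\bar\sigma_t(\theta)|\le KT_t.$$

*Moreover, $\partial\sigma_t(\theta)=\partial a+\sum_j\partial b_j(\theta)X_{t-j}$ in $L^2$.*

**Proof.** Let $v_j=\partial b_j(\theta)$. Since $\delta>d_u$, we have $|v_j|\le Kj^{\delta-1}$ and, by the mean value theorem, $|v_j-v_{j+1}|\le Kj^{\delta-2}$. Summation by parts gives

$$\sum_{j=1}^Jv_jX_{t-j}=\sum_{k=1}^J(v_k-v_{k+1})S_{t,k}+v_{J+1}S_{t,J},\tag{4}$$

and the last term tends to zero in $L^2$. Thus

$$a+\sum_{k\ge1}\big(b_k(\theta)-b_{k+1}(\theta)\big)S_{t,k}$$

is a version of $\sigma_t(\theta)$. This series and its termwise derivatives are dominated, uniformly in $\theta$, by a multiple of the almost surely convergent series defining $Z_t$. This gives differentiability and the first bound, and (4) identifies the derivatives. The same series represents $\bar\sigma_t(\theta)$ once $S_{t,k}$ is replaced by $S_{t,t-1}$ for $k\ge t$. Subtraction gives the second bound. $\square$

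**Remark 1.** We always use this version. BS assume a separable version, which necessarily coincides with it almost surely. Summation by parts is a familiar way of obtaining bounds uniform in a memory parameter; see, for instance, Hualde and Robinson (2011).

## 3. Estimation

### 3.1. Consistency

Fix $\epsilon>0$ and write $q(s)=s^2+\epsilon$. Let

$$l_t(\theta)=\frac{q(X_t)}{q(\sigma_t(\theta))}+\ln q(\sigma_t(\theta)),\qquad L(\theta)=E\,l_t(\theta),$$

and define $\bar l_t(\theta)$ in the same way with $\bar\sigma_t(\theta)$. For $0<\beta\le1$, put $m=\lfloor n^\beta\rfloor$ and $I_n=\{n-m+1,\ldots,n\}$. We abbreviate the average $m^{-1}\sum_{t\in I_n}Y_t$ by $\langle Y_t\rangle$. The estimators are any measurable minimizers

$$\theta_n^\circ\in\arg\min_{\theta\in\Theta}\frac1n\sum_{t=1}^nl_t(\theta),\qquad \theta_n^{(\beta)}\in\arg\min_{\theta\in\Theta}\langle\bar l_t(\theta)\rangle.$$

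The first uses the infinite past. The second is computable, and for $\beta=1$ it is the full-sample estimator of BS. If $(Y_t)$ is stationary, $\langle Y_t\rangle$ has the law of $m^{-1}\sum_{t=1}^mY_t$. Limit theorems in probability and in distribution therefore carry over to $\langle Y_t\rangle$.

**Theorem 1.** *Assume* (A1) *and* (B). *Then $\theta_n^\circ\to\theta_0$ almost surely. For every $0<\beta\le1$, $\theta_n^{(\beta)}\to\theta_0$ in probability and in $L^1$.*

**Proof.** The function $1/q$ is bounded and Lipschitz, and $\ln q$ is Lipschitz. By Proposition 2,

$$\sup_\Theta|l_t|\le K(X_t^2+Z_t),\qquad \sup_\Theta|\bar l_t-l_t|\le Kq(X_t)\min(1,T_t)+KT_t.$$

We use the uniform ergodic theorem (Ranga Rao (1962)): for a stationary ergodic sequence of random continuous functions on a compact set, with integrable supremum norm, the averages converge uniformly to the mean almost surely. By the first bound, $n^{-1}\sum_{t=1}^n l_t\to L$ uniformly almost surely, and $L$ is continuous.

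The expectation of the second bound tends to zero as $t\to\infty$, because $T_t\to0$ in $L^2$ and the $q(X_t)$ are uniformly integrable. Its average over $I_n$ then also tends to zero, since $m\to\infty$. Hence $\langle\bar l_t\rangle\to L$ uniformly in probability.

By Lemma 2, $\theta_0$ is the only minimizer of $L$ on the compact set $\Theta$, so both estimators converge to it. Convergence in $L^1$ follows because $\Theta$ is bounded. $\square$

### 3.2. Asymptotic normality

Let $\dot\sigma_t=\nabla\sigma_t(\theta_0)$ and $e_3=(0,0,1)^T$, so that $e_3^T\dot\sigma_t=1$. The matrices of BS are

$$H_\epsilon=E\Big(\frac{4\sigma_t^2}{q(\sigma_t)^2}\dot\sigma_t\dot\sigma_t^T\Big),\qquad G_\epsilon=(E\varepsilon_t^4-1)\,E\Big(\frac{4\sigma_t^6}{q(\sigma_t)^4}\dot\sigma_t\dot\sigma_t^T\Big).$$

When $E\varepsilon_t^4<\infty$, both are finite by Proposition 2 and positive definite by Lemma 2. Put $\Sigma=H_\epsilon^{-1}G_\epsilon H_\epsilon^{-1}$.

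The unobserved part of the volatility is the $\mathcal F_0$-measurable variable

$$R_t=\sigma_t-\bar\sigma_t(\theta_0)=\sum_{i\ge0}b_{t+i}(\theta_0)X_{-i}.$$

By (2) and the mean value theorem, for $1\le t\le n$,

$$ER_t^2\le Kt^{2d_0-1},\qquad E(R_n-R_t)^2\le K(n-t)^2t^{2d_0-3}.$$

If $\beta\le1-2d_0$, then $n^{2d_0-1}\le1/m$ and $m=o(n)$. In this case,

$$\max_{t\in I_n}\|R_t\|_2=O(m^{-1/2}),\qquad \max_{t\in I_n}\|R_n-R_t\|_2=o(m^{-1/2}).\tag{5}$$

Thus, on $I_n$, the missing past acts like a shift of the intercept by $R_n$.

**Theorem 2.** *Assume* (A1), (B) *and $E\varepsilon_t^4<\infty$. Then:*

(i) $n^{1/2}(\theta_n^\circ-\theta_0)\xrightarrow{d}N(0,\Sigma)$;

(ii) *if $0<\beta<1-2d_0$, then* $n^{\beta/2}(\theta_n^{(\beta)}-\theta_0)\xrightarrow{d}N(0,\Sigma)$;

(iii) *if $\beta=1-2d_0$, then* $n^{\beta/2}(\theta_n^{(\beta)}-\theta_0-R_ne_3)\xrightarrow{d}N(0,\Sigma)$. *In particular, $n^{1/2-d_0}|\theta_n^{(\beta)}-\theta_0|$ and its reciprocal are bounded in probability.*

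**Proof.** Let $0<\beta\le1-2d_0$. Put

$$\phi_t(u)=\frac{q(X_t)}{q(\sigma_t+u)}+\ln q(\sigma_t+u),\qquad \xi_t=\phi_t'(0),\qquad\eta_t=\phi_t''(0),\qquad A_t=1+\varepsilon_t^2.$$

By Lemma 1, $\xi_t=(1-\varepsilon_t^2)w_t$ with $w_t$ bounded and $\mathcal F_{t-1}$-measurable. Consequently, if the $V_t$ are $\mathcal F_{t-1}$-measurable and $\max_{t\in I_n}\|V_t\|_2\le\nu_n$, independence and orthogonality give

$$E\langle A_tV_t^2\rangle\le2\nu_n^2,\qquad E\big(\langle\xi_tV_t\rangle^2\big)\le K\nu_n^2/m.\tag{6}$$

Also, the $\xi_t\dot\sigma_t$ are stationary ergodic martingale differences with covariance matrix $G_\epsilon$. Normalized sums of such sequences are asymptotically normal (Billingsley (1968), Theorem 23.1, with the Cramér–Wold device). So $U_n=\langle\xi_t\dot\sigma_t\rangle$ satisfies

$$m^{1/2}U_n\xrightarrow{d}N(0,G_\epsilon).\tag{7}$$

*Step 1: quadratic expansion.* Let $\theta_n\in\Theta$ be any random sequence tending to $\theta_0$ in probability. Write

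$$h=\theta_n-\theta_0,\qquad g=h-R_ne_3,\qquad\rho=|h|+m^{-1/2}.$$

Then $\rho=o_P(1)$, and $|g|=O_P(\rho)$ by (5). We claim that

$$\langle\bar l_t(\theta_n)-l_t(\theta_0)\rangle=g^TU_n+\tfrac12g^TH_\epsilon g+o_P(\rho^2).\tag{8}$$

Put $\Delta_t=\bar\sigma_t(\theta_n)-\sigma_t$. The left side of (8) is $\langle\phi_t(\Delta_t)-\phi_t(0)\rangle$. By Lemma 1, it differs from

$$\langle\xi_t\Delta_t\rangle+\tfrac12\langle\eta_t\Delta_t^2\rangle$$

by at most $K\langle A_t\psi(\Delta_t)\rangle$, where $\psi(u)=u^2\min(1,|u|)$.

Taylor's formula for $\bar\sigma_t$ and Proposition 2 give $\Delta_t=g^T\dot\sigma_t+r_t$, with

$$r_t=(R_n-R_t)+h^T\big(\nabla\bar\sigma_t(\theta_0)-\dot\sigma_t\big)+\tfrac12h^T\nabla^2\bar\sigma_t(\theta_0)\,h+r_t',\qquad |r_t'|\le K|h|^3(Z_t+T_t).$$

The vector $h$ does not depend on $t$, so it can be taken out of the averages. By (3), (5) and Proposition 2, the coefficients in the first three terms satisfy (6) with $\nu_n=o(m^{-1/2})$, $o(1)$ and $O(1)$, respectively. For $r_t'$ we use that $\langle A_t(Z_t+T_t)^2\rangle$ and $\langle|\xi_t|(Z_t+T_t)\rangle$ have bounded means. It follows that

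$$\begin{aligned}\langle A_tr_t^2\rangle&=o_P(m^{-1})+|h|^2o_P(1)+|h|^4O_P(1)=o_P(\rho^2),\\ \langle\xi_tr_t\rangle&=o_P(m^{-1})+|h|\,o_P(m^{-1/2})+|h|^2O_P(m^{-1/2})+|h|^3O_P(1)=o_P(\rho^2).\end{aligned}$$

The second line gives $\langle\xi_t\Delta_t\rangle=g^TU_n+o_P(\rho^2)$.

Next, $\langle\eta_t\dot\sigma_t\dot\sigma_t^T\rangle\to H_\epsilon$ in probability, by Lemma 1 and the ergodic theorem. Since $|\eta_t|\le KA_t$ and $\langle A_t|\dot\sigma_t|^2\rangle=O_P(1)$, the first line and the Cauchy–Schwarz inequality give $\langle\eta_t\Delta_t^2\rangle=g^TH_\epsilon g+o_P(\rho^2)$.

Finally, $\psi(x+y)\le8\psi(x)+8y^2$, so

$$\langle A_t\psi(\Delta_t)\rangle\le8|g|^2\big\langle A_t|\dot\sigma_t|^2\min(1,|g||\dot\sigma_t|)\big\rangle+o_P(\rho^2).$$

For fixed $s>0$, we have $|g|\le s$ with probability tending to one. By dominated convergence, $E[A_t|\dot\sigma_t|^2\min(1,s|\dot\sigma_t|)]\to0$ as $s\downarrow0$. The average on the right is therefore $o_P(1)$, which proves (8).

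*Step 2: comparison of minimizers.* This step is the standard one for approximately quadratic criteria (Pollard (1985)). Let $g^*=-H_\epsilon^{-1}U_n=O_P(m^{-1/2})$. The point $\theta_0+R_ne_3+g^*$ lies in $\Theta$ with probability tending to one; replace it by $\theta_0$ when it does not. Apply (8) to this point and to $\theta_n=\theta_n^{(\beta)}$, which is consistent by Theorem 1. As $\theta_n^{(\beta)}$ minimizes the criterion, subtraction yields

$$\tfrac12(g-g^*)^TH_\epsilon(g-g^*)\le o_P(|h|^2+m^{-1}),$$

where $g$ and $h$ now refer to $\theta_n^{(\beta)}$. But $|h|\le|g-g^*|+O_P(m^{-1/2})$ and $H_\epsilon$ is positive definite. Hence $g-g^*=o_P(m^{-1/2})$, that is,

$$\theta_n^{(\beta)}-\theta_0=-H_\epsilon^{-1}U_n+R_ne_3+o_P(m^{-1/2}).\tag{9}$$

Together with (7), this gives the convergence in (iii). The last statement of (iii) follows from (5) and the non-degenerate normal limit of the first coordinate. If $\beta<1-2d_0$, then $m\,ER_n^2\to0$, and (ii) follows. For (i), take $m=n$ and $\bar\sigma_t(\cdot)=\sigma_t(\cdot)$ in the same argument, with $R_t=T_t=0$. $\square$

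### 3.3. The mean error at the critical bandwidth

Part (c) of Theorem 4 in BS is stated under either of the conditions

$$(E|\varepsilon_t|^3)^{1/3}\|b\|_{\ell^3}+3\zeta\|b\|_{\ell^2}<1\qquad\text{or}\qquad 2(E|\varepsilon_t|^3)^{1/3}\|b\|_{\ell^2}<1,$$

where $b=(b_j(\theta_0))_{j\ge1}$ and $\zeta$ is the positive root of $3\zeta^2-3\zeta-1=0$. Both hold if $E|\varepsilon_t|^3<\infty$ and $c_0$ is small. The next result therefore contradicts (c), even when (c) is read only as an upper bound. The analogous loss of rate for heavy-tailed GARCH models is due to Hall and Yao (2003).

**Theorem 3.** *Let $\frac32<\alpha<2$, and let $\varepsilon_t$ be symmetric with $P(\varepsilon_t^2>x)=(x_0/x)^\alpha$ for $x\ge x_0=1-1/\alpha$. Then* (A1) *holds and $E|\varepsilon_t|^3<\infty$. Under* (B) *and with $\beta=1-2d_0$,*

$$n^{1/2-d_0}E|\theta_n^{(\beta)}-\theta_0|\to\infty.$$

**Proof.** The moment statements follow by integration. Suppose that the last assertion fails, so that $h=\theta_n^{(\beta)}-\theta_0=O_P(m^{-1/2})$ along a subsequence. We work along this subsequence, in the notation of the previous proof.

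By Proposition 2, $|\Delta_t|\le|R_t|+K|h|(Z_t+T_t)$. Thus $\langle A_t\Delta_t^2\rangle=O_P(1/m)$ by (5) and the first bound in (6), neither of which uses a fourth moment. With probability tending to one, both points $\theta_n^{(\beta)}\pm m^{-1/2}e_3$ lie in $\Theta$. Minimality and Lemma 1 then give

$$0\le\langle\phi_t(\Delta_t\pm m^{-1/2})-\phi_t(\Delta_t)\rangle\le\pm m^{-1/2}\langle\xi_t\rangle+K\langle A_t(\Delta_t^2+m^{-1})\rangle.$$

So $\langle\xi_t\rangle=O_P(m^{-1/2})$. By stationarity and $\alpha<2$,

$$M_m=m^{-1/\alpha}\sum_{t=1}^m(1-\varepsilon_t^2)w_t\to0\quad\text{in probability}.\tag{10}$$

We refute (10) with conditional characteristic functions, as in Jakubowski (1986). Let $\chi$ be the characteristic function of $1-\varepsilon_t^2$. As $u\downarrow0$,

$$E\big(e^{-iu\varepsilon_t^2}-1+iu\varepsilon_t^2\big)=\alpha x_0^\alpha u^\alpha\int_{ux_0}^\infty\frac{e^{-iy}-1+iy}{y^{\alpha+1}}\,dy\sim\gamma u^\alpha,$$

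where $\operatorname{Re}\gamma<0$. Hence $\ln\chi(u)\sim\Gamma(u)$ as $u\to0$, where $\Gamma(u)=\gamma u^\alpha$ for $u\ge0$ and $\Gamma(-u)=\overline{\Gamma(u)}$. Put $\Pi_m=\prod_{t=1}^m\chi(m^{-1/\alpha}w_t)$. Since $w_t$ is bounded,

$$\ln\Pi_m=\frac1m\sum_{t=1}^m\Gamma(w_t)+o(1)$$

uniformly in $\omega$. For large $m$ this is uniformly bounded, and it converges almost surely to $E\Gamma(w_0)$.

Successive conditioning shows that $E(e^{iM_m}/\Pi_m)=1$. By (10) and bounded convergence, $\exp(-E\Gamma(w_0))=1$. However, $w_0\ne0$ almost surely by Lemmas 1 and 2, so $\operatorname{Re}E\Gamma(w_0)<0$. This is a contradiction. $\square$

## 4. Final remarks

Theorem 1 contains Theorems 1, 3 and 4(a) of BS. Parts (i) and (ii) of Theorem 2 contain their Theorems 2 and 4(b). In each case the hypotheses are weaker: the weights need only satisfy (B), and no moment of $X_t$ above the second is used.

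Formula (9) also explains the threshold $\beta=1-2d_0$. At that bandwidth, the shift $R_n$ of the intercept is of the same order as the sampling error, while the estimates of $d$ and $c$ are unaffected to first order.

For $\beta=1-2d_0$ and $E\varepsilon_t^4<\infty$, Theorem 2(iii) implies $\liminf_n n^{1/2-d_0}E|\theta_n^{(\beta)}-\theta_0|>0$. A matching upper bound for the mean would require tail estimates for the normalized error, which are not obtained here.

## Appendix

**Lemma 1.** *Assume* (A1) *and* (B). *Let $\phi_t$, $\xi_t$, $\eta_t$ and $A_t$ be as in the proof of Theorem 2, and let $w_t=2\sigma_t^3/q(\sigma_t)^2$. Then $|w_t|\le K$,*

$$\xi_t=(1-\varepsilon_t^2)w_t,\qquad E(\eta_t\mid\mathcal F_{t-1})=\frac{4\sigma_t^2}{q(\sigma_t)^2},\qquad|\xi_t|+|\eta_t|\le KA_t,$$

*and, for all real $u$,*

$$\big|\phi_t(u)-\phi_t(0)-\xi_tu-\tfrac12\eta_tu^2\big|\le KA_tu^2\min(1,|u|).$$

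**Proof.** Put $\kappa=q(X_t)/q(\sigma_t)$ and $\lambda(u)=\ln q(\sigma_t+u)-\ln q(\sigma_t)$. Then $0<\kappa\le A_t$ and

$$\phi_t(u)=\kappa e^{-\lambda(u)}+\lambda(u)+\ln q(\sigma_t).$$

Hence $\xi_t=(1-\kappa)\lambda'(0)$ and $\eta_t=(1-\kappa)\lambda''(0)+\kappa\lambda'(0)^2$. The two formulas follow from $1-\kappa=(1-\varepsilon_t^2)\sigma_t^2/q(\sigma_t)$ and $\lambda'(0)=2\sigma_t/q(\sigma_t)$. The function $s^3/q(s)^2$ is bounded, so $|w_t|\le K$.

The first three derivatives of $\ln q$ are bounded on $\mathbb R$, and $\lambda(0)=0$. So the first three derivatives of $\phi_t$ are bounded by $KA_t$ on $[-1,1]$. This bounds $\xi_t$ and $\eta_t$, and Taylor's formula settles the case $|u|\le1$.

For $|u|>1$, use $|\lambda(u)|\le K|u|$ and

$$e^{-\lambda(u)}=\frac{\sigma_t^2+\epsilon}{(\sigma_t+u)^2+\epsilon}\le2+\frac{2u^2}{\epsilon}.$$

Each of $\phi_t(u)-\phi_t(0)$, $\xi_tu$ and $\eta_tu^2$ is then at most $KA_tu^2$ in absolute value. $\square$

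The last lemma uses the conditioning idea of Lemmas 4 and 5 in BS.

**Lemma 2.** *Under* (A1) *and* (B), *$\sigma_t\ne0$ almost surely, $L(\theta)>L(\theta_0)$ for $\theta\in\Theta\setminus\{\theta_0\}$, and $H_\epsilon$ is positive definite. If $E\varepsilon_t^4<\infty$, so is $G_\epsilon$.*

**Proof.** For fixed $\theta\in\Theta$, the sum $\sigma_t(\theta)+\sigma_t$ equals $(c+c_0)\sigma_{t-1}\varepsilon_{t-1}$ plus an $\mathcal F_{t-2}$-measurable variable. Since $c+c_0>0$ and $\varepsilon_{t-1}$ has no atoms,

$$\sigma_t(\theta)+\sigma_t\ne0\quad\text{almost surely on }\{\sigma_{t-1}\ne0\}.\tag{11}$$

Taking $\theta=\theta_0$, we see that the stationary sequence $\mathbf 1\{\sigma_t\ne0\}$ is non-decreasing, hence constant in $t$. By ergodicity it is non-random, and it equals 1 because $E\sigma_t=a_0>0$.

Since $E(q(X_t)\mid\mathcal F_{t-1})=q(\sigma_t)$,

$$L(\theta)-L(\theta_0)=E(Y-1-\ln Y),\qquad Y=\frac{q(\sigma_t)}{q(\sigma_t(\theta))}.$$

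This is positive unless $\sigma_t(\theta)^2=\sigma_t^2$ almost surely. In that case (11) forces $\sigma_t(\theta)=\sigma_t$ almost surely, and (2) gives $a=a_0$ and $b_j(\theta)=b_j(\theta_0)$ for all $j$. The indices $j=1,2$ yield $\theta=\theta_0$.

Finally, suppose that $v^TH_\epsilon v=0$. As $\sigma_t\ne0$, almost surely

$$0=v^T\dot\sigma_t=v_3+\sum_{j\ge1}(v_2+v_1c_0\ln j)\,j^{d_0-1}X_{t-j}.$$

By (2), $v=0$. The same argument applies to $G_\epsilon$, because $E\varepsilon_t^4>1$ for a continuous distribution with unit variance. $\square$
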